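# Endless Paradigm Shifts: When Does Model Revision Correct Mistakes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** People who doubt their models never face a final list of alternatives. I study a myopic agent who learns from the outcomes of her own actions and receives an unending stream of randomly generated theories. She switches models whenever another fits her data sufficiently better. Her action frequency always converges to a single action. Whether it is the right one depends on the number $N(t)$ of theories proposed by date $t$ and on the dimension $d$ of the data that an action generates. A self-confirming model can persist if and only if $\sum_t N(t)\,t^{-1-d/2}$ converges. The persistence of mistakes has a different threshold. If $N(t)$ grows at a regular rate slower than $t^{d/2}\ln\ln t$, the agent almost surely learns to act optimally from a generic initial model, although she never experiments and every model she holds is wrong. If it grows at least that fast, every model is eventually discarded, yet she can repeat the same mistake forever. Between the two thresholds, at $N(t)\asymp t^{d/2}$, she learns to act optimally from every initial model.

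## 1 Introduction

Does a willingness to replace one's model lead to good decisions? When data depend on actions, a wrong model may recommend exactly the actions on which it predicts well. Ba (2023) shows that this protection survives a comparison with rivals. In her framework an agent switches models when a Bayes factor exceeds a threshold. A model withstands every competitor, for some prior, if and only if it admits a suitably stable self-confirming equilibrium.

That result concerns a list of competitors fixed in advance, and its extension to several competitors requires the threshold to exceed their number. The paradigm shifts that motivate the question have no such list (Kuhn, 1962). Scientists, firms and governments keep encountering new theories. We would like to know whether wrong models survive this process, and whether wrong *behavior* does. This paper answers both questions and finds that the answers differ.

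I keep Ba's switching rule and let competitors arrive forever. New theories are drawn at random from a smooth family that contains the truth, so each of them is wrong with probability one. Two primitives govern the long run. One is the number $N(t)$ of theories that have arrived by date $t$. The other is the dimension $d$ of the outcome distribution of the action being played. Their ratio $N(t)/t^{d/2}$ is the order of the number of theories that $t$ observations of that action cannot tell from the truth.

Behavior always settles: one action is played with limiting frequency one (Proposition 1). Theorem 1 then gives an exact test for the persistence of a model. It must be self-confirming, and $\sum_t N(t)\,t^{-1-d/2}$ must converge. With one new theory per period, this is possible if and only if $d\ge 3$.

The main result, Theorem 2, concerns behavior. Call ideas *scarce* if $N(t)=o(t^{d/2}\ln\ln t)$ and $N$ grows regularly. Call them *abundant* if $N(t)$ is at least of order $t^{d/2}\ln\ln t$. Scarce ideas almost surely eliminate every mistake that is not self-confirming under the initial model. Abundant ideas eliminate every model, but any mistake that some conceivable theory strictly rationalizes survives with positive probability. Table 1 shows the resulting classification for power laws.

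| $N(t)\asymp t^\gamma$ | $\gamma<d/2$ | $\gamma=d/2$ | $\gamma>d/2$ |
|---|:-:|:-:|:-:|
| A self-confirming initial model can persist | yes | no | no |
| A mistake can persist if the initial model confirms it | yes | no | yes |
| A mistake can persist otherwise | no | no | yes |

*Table 1: Summary of results. See Theorem 1 and Corollary 1.*

The results have three implications. First, optimal behavior has a learning foundation that needs no patience, no trembles and no prior weight on the truth. Any regular trickle of ideas, however slow, suffices from a generic initial model. Second, more ideas can be worse. When theories are few, the winner is chosen for its fit to the action being played, and its predictions about other actions are nearly arbitrary. Acting on those predictions generates exploration. When theories are many, the winner also fits the small and possibly misleading samples from other actions, and exploration stops. Third, the persistence of a bias is distinct from the persistence of a model. A bias can outlive every model that expresses it.

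Section 2 gives an example, Section 3 the framework and Section 4 the results. Section 5 concludes. Appendix A collects auxiliary lemmas and Appendix B proves the main results.

### Related Literature

The closest paper is Ba (2023), from which I take the switching rule, the notion of persistence and the example of Section 2. Her competitors are arbitrary but finite in number, while mine are random and never run out. Cho and Kasa (2015) and Fudenberg and Lanzani (2023) study other ways of selecting among misspecified models. Jin (2026) shows that a switcher between two models with a continuum of parameters settles on the one with the smaller learning coefficient. Learning within a fixed misspecified model is studied by Esponda and Pouzo (2016), Esponda, Pouzo and Yamamoto (2021), Fudenberg, Lanzani and Strack (2021), and Frick, Iijima and Ishii (2023). As in Ba and in the last of these papers, I use maximal inequalities for likelihood ratios.

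Even correctly specified Bayesians can settle on inferior actions (Rothschild, 1974; Easley and Kiefer, 1988). The usual remedies are patience (Fudenberg and Levine, 1993) and assumed experimentation (Fudenberg and Kreps, 1995). Slivkins, Xu and Zuo (2025) show that a greedy learner with a fixed finite class containing the truth can fail exactly when the class contains a *decoy*. I borrow that term, and Theorem 2(iii) is a counterpart of their negative result. Parts (i) and (ii) show that decoys become harmless when the class grows slowly.

The idea that randomness in the choice of a hypothesis can replace experimentation goes back to Thompson (1933). Doshi and Shreve (1980) and Borkar and Varaiya (1982) randomize likelihood-based estimates in adaptive control. Foster and Young (2003) let players draw a new hypothesis after a failed test. My agent does not randomize and always switches to the best fit available. To my knowledge, the thresholds and the non-monotone effect of the supply of ideas are new. The iterated logarithm in the second threshold has the same source as in the law of the iterated logarithm for minima (Robbins and Siegmund, 1972).

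## 2 Illustrative Example

Consider the artist of Ba (2023), an example built on Heidhues, Kőszegi and Strack (2018). He chooses effort $a\in\{0,1,2\}$ at cost $a(a+0.5)$. Revenue is $(a+\text{talent})\times\text{demand}$ plus standard normal noise. True talent is 1 and true demand is 2, so the three efforts pay $2$, $2.5$ and $1$ on average.

The overconfident theory "talent 2, demand 1" recommends zero effort and predicts its revenue correctly. By Ba's results it can persist against any single competitor, including the truth.

Now let new (talent, demand) pairs be drawn uniformly from $[\frac12,3]\times[\frac12,5]$, with $N(t)\asymp t^\gamma$. Each effort level reveals one number, its mean revenue, so $d=1$.

- If $\gamma<1/2$, the overconfident theory persists with positive probability. This relies on an exact fit. Starting from "talent 2, demand 1.01," the artist almost surely chooses the efficient effort with limiting frequency one.
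- If $\gamma=1/2$, he does so from every initial model.
- If $\gamma>1/2$, he changes his theory infinitely often, yet with positive probability he eventually stops working for good. His successive theories then satisfy $\text{talent}\times\text{demand}\to2$ and $\text{demand}\le1.5$, so they put his talent at $4/3$ or more in the limit. No overconfident model survives, but overconfidence does.

## 3 Framework

### 3.1 Setup

**Objective environment.** In each period $t=0,1,\dots$ the agent chooses $a_t$ from a finite set $\mathcal A$, observes an outcome $y_t$, and receives $u(a_t,y_t)$. Given actions, outcomes are independent.

**Assumption 1.** The outcome of action $a$ has a density
$$q_a(y\mid z)=\exp\{z\cdot\phi_a(y)-\psi_a(z)\}$$
with respect to a fixed measure. Here $z$ lies in an open convex set $Z_a\subseteq\mathbb R^{d_a}$, $d_a\ge1$, and $\nabla^2\psi_a$ is positive definite. The expected payoff $U_a(z)$ is finite and continuous.

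This covers normal and Poisson outcomes. It also covers all full-support distributions on a finite set $\mathcal Y$, for which $d_a=|\mathcal Y|-1$.

A *theory* is a vector $\omega=(\omega_a)_{a\in\mathcal A}$ with $\omega_a\in Z_a$. The true theory is $\omega^*$, and $\omega$ is *correct at* $a$ if $\omega_a=\omega^*_a$. The true payoffs $U_a(\omega_a^*)$ are distinct, and $a^*$ denotes the optimal action.

**The supply of ideas.** New theories $\omega^1,\omega^2,\dots$ arrive at nonrandom dates $1\le t_1\le t_2\le\cdots$, with $t_i\to\infty$. Let $N(t)$ be the number that have arrived by date $t$.

**Assumption 2.** There are a compact set $X\subset\mathbb R^D$ and a map $g=(g_a)$ into $\prod_aZ_a$, continuously differentiable near $X$, such that:

1. The derivative of each $g_a$ has rank $d_a$ everywhere on $X$.
2. $\omega^i=g(x^i)$, where the $x^i$ are i.i.d. on $X$, independent of the outcome noise, with a density bounded above and away from zero.
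3. $\omega^*=g(x^*)$ for some $x^*$ in the interior of $X$.

Call $g(x)$ an *interior theory* if $x$ is in the interior of $X$. The map $g$ may impose restrictions across actions, as in Section 2, or none at all.

**Subjective models.** A *model* $\theta$ is a finite set of theories with a prior $\pi^\theta_0$. The initial model $\theta_0$ is arbitrary, and its theories need not lie in $g(X)$. New theories with the same arrival date are grouped into new models in any predetermined way. The leading case has one theory per model. All prior weights in all models are at least some $p>0$.

### 3.2 The Switcher's Problem

The likelihoods of a theory and of a model at date $t$ are
$$\ell_t(\omega)=\prod_{s<t}q_{a_s}(y_s\mid\omega_{a_s}),\qquad \ell_t(\theta)=\sum_{\omega\in\theta}\pi_0^\theta(\omega)\,\ell_t(\omega).$$
A model is *available* if it is $\theta_0$ or has already arrived. The agent starts with $m_0=\theta_0$ and has a switching threshold $\alpha\ge1$.

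**Model switching.** At date $t\ge1$, she keeps $m_{t-1}$ unless some available model $\theta$ has $\ell_t(\theta)>\alpha\,\ell_t(m_{t-1})$. In that case she adopts an available model with the highest likelihood.

**Actions.** She forms the posterior $\pi_t$ within her current model $m_t$ and chooses an action that maximizes her expected current payoff. Ties are broken by fixed measurable rules.

### 3.3 Discussion

This is the rule of Ba (2023, Section 7.1), applied to a growing list. The agent keeps all her data and may return to a model she has abandoned.

New theories are blind guesses, but the adopted one is selected for fit. A large $N$ therefore resembles a world in which theories are tailored to the data, as in Schwartzstein and Sunderam (2021). The truth is conceivable, but almost surely no new theory is correct at any action.

## 4 Persistent Models and Persistent Mistakes

### 4.1 Long-Run Actions

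Let $n_a(t)$ be the number of times that $a$ is played before date $t$.

**Definition 1.** Action $b$ is the *long-run action* on a path if $n_b(t)/t\to1$.

**Proposition 1.** *Almost surely there is a long-run action. It is optimal against some belief over theories in $g(X)\cup\theta_0$ that are correct at that action.*

Within a fixed misspecified model, frequencies can cycle (Esponda, Pouzo and Yamamoto, 2021). Any unending supply of ideas rules this out. What remains is to find which self-confirming action is selected.

### 4.2 Which Models Persist

**Definition 2.** A model $\theta$ *persists* if, with positive probability, $m_t=\theta$ for all large $t$. Action $b$ is a *self-confirming equilibrium* (SCE) under $\theta_0$ if it is optimal against a belief over theories in $\theta_0$ that are correct at $b$.

Call $\theta_0$ *nondegenerate* if any two of its theories differ at every action and each of its theories has a unique optimal action. A nondegenerate model with an SCE is globally robust in Ba's sense for some prior (her Corollary 1).

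**Theorem 1.** *No new model persists. A nondegenerate initial model persists if and only if it has an SCE $b$ with*
$$\sum_{i=1}^\infty t_i^{-d_b/2}<\infty.\tag{1}$$
*For each such $b$, with positive probability the agent eventually uses $\theta_0$ and plays $b$ in every period.*

Condition (1) is equivalent to $\sum_tN(t)\,t^{-1-d_b/2}<\infty$. It involves neither the prior nor $\alpha$.

A theory that is correct at $b$ can lose only to a rival that fits the sampling noise. A rival arriving at date $t$ has a real chance of doing so only if its prediction at $b$ lies within about $t^{-1/2}$ of the truth, which has probability of order $t^{-d_b/2}$. When these probabilities have an infinite sum, even the true model is abandoned.

### 4.3 Which Mistakes Persist

Write $\mathrm{LL}(x)=\ln\ln(x+16)$. For $t\ge t_1$ define
$$h_a(t)=t\left(\frac{\mathrm{LL}(N(t))}{N(t)}\right)^{2/d_a},$$
and set $h_a(t)=0$ before $t_1$. This measures the coarseness of the available theories. It is the order of the largest amounts by which the best new theory falls short of a perfect fit to $t$ observations of $a$, in units of log-likelihood.

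**Definition 3.** Ideas are *abundant at $a$* if $h_a$ is bounded. They are *scarce at $a$* if $h_a(t)\to\infty$ and growth is regular, in the sense that
$$N(2t)=O(N(t)),\qquad \max_{s\le t}h_a(s)=O(h_a(t)).\tag{2}$$

Abundance is equivalent to $\liminf N(t)/(t^{d_a/2}\ln\ln t)>0$. The condition $h_a\to\infty$ is equivalent to this ratio tending to zero. Every unbounded $N(t)\asymp t^\gamma(\ln t)^\beta(\ln\ln t)^{\beta'}$ is either scarce or abundant.

**Definition 4.** A suboptimal action $b$ is a *decoy* if it is uniquely optimal under some interior theory that is correct at $b$.

**Theorem 2.** *Let $b$ be a suboptimal action.*

*(i) If ideas are scarce at $b$ and $b$ is not an SCE under $\theta_0$, then almost surely $b$ is not the long-run action.*

*(ii) If ideas are scarce at $b$ and $\liminf N(t)/t^{d_b/2}>0$, then for every $\theta_0$, almost surely $b$ is not the long-run action.*

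*(iii) If ideas are abundant at $b$ and $b$ is a decoy, then for every $\theta_0$, with positive probability $b$ is played in all but finitely many periods.*

Almost every initial model has no SCE, because an SCE requires an exactly correct prediction. For such a model, Proposition 1 and part (i) imply that **if ideas are scarce at every suboptimal action, the optimal action is almost surely played with limiting frequency one.** Part (iii) shows that the rate $t^{d_b/2}\ln\ln t$ cannot be improved.

The proof shows that two quantities are of the same order, $h_b(t)$.

The first is the amount of evidence about other actions. While $b$ is the long-run action, the agent samples the others at most $O(1+h_b(t))$ times. Beyond that point, the evidence would outweigh the differences among theories in their fit at $b$. Under abundance this bound is finite, so a misleading early sample may never be corrected.

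The second is the lead that a single theory occasionally enjoys. Under scarcity there are infinitely many dates at which one new theory fits the data on $b$ far better than all other new theories. The lead can be of order $h_b(t)$, and it can belong to a theory that is nearly correct at every action. The evidence on other actions is too weak to overturn it, so the agent cannot play $b$.

Only an initial theory that is exactly correct at $b$ can block this argument. In the range of part (ii), sampling noise removes that obstacle too.

**Corollary 1.** *Let $N(t)\asymp t^\gamma$ with $\gamma>0$, let $\theta_0$ be nondegenerate, and let $b$ be a decoy. Then $b$ is the long-run action with positive probability if and only if either $\gamma>d_b/2$, or $\gamma<d_b/2$ and $b$ is an SCE under $\theta_0$.*

### 4.4 The Number of Mistakes

The function $h$ also gives the exact order of the cost of learning.

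**Theorem 3.** *Suppose ideas are scarce at $a^*$. Almost surely on the event that $a^*$ is the long-run action,*
$$\limsup_{t\to\infty}\frac{t-n_{a^*}(t)}{h_{a^*}(t)}<\infty.$$
*The upper limit is positive if no theory in $\theta_0$ is correct at $a^*$, and $a^*$ fails to be optimal under some interior theory that is correct at $a^*$.*

With $d=d_{a^*}$ and $N(t)\asymp t^\gamma$, $0<\gamma\le d/2$, this order is $t^{1-2\gamma/d}(\ln\ln t)^{2/d}$. A faster flow of ideas thus lowers the cost of learning up to the critical rate, where mistakes grow only like a power of $\ln\ln t$. A slightly faster flow can make them grow linearly.

## 5 Concluding Remarks

Open-ended model revision can lead a myopic agent to optimal behavior. It does so because the theories on offer are too coarse to fit everything she has seen. A rich supply of theories destroys every paradigm and can still leave her mistakes in place.

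One boundary case is unresolved. Suppose ideas are scarce at a suboptimal SCE $b$ of a nondegenerate $\theta_0$, the series (1) diverges, and $\liminf N(t)/t^{d_b/2}=0$. Then $\theta_0$ cannot persist with $b$ as the long-run action, but I have not excluded that it returns often enough to sustain $b$. No power law falls in this case.

The analysis also assumes that the truth is conceivable, that ideas are independent of the data, and that every action is informative. Theorem 3 is a statement about paths and does not bound expected losses. Directed search for theories, and games among several switchers, are natural next steps.

## A Auxiliary Lemmas

**Probability space.** Each action $a$ has a *tape* of i.i.d. outcomes $y_{a,1},y_{a,2},\dots$, and its $j$th use reveals $y_{a,j}$. The tapes are independent of each other and of the new theories. Write $\mathbb P^\omega$ for the law under which the tapes are drawn from $\omega$, and let $\mathbb P=\mathbb P^{\omega^*}$. Let $\mu$ be the law of a new theory, and let $K=|\mathcal A|$.

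Fix compact convex sets $\bar Z_a\subset Z_a$ whose interiors contain the $a$-components of all theories in $g(X)\cup\theta_0$. All parameters below lie in these sets. Put $|\omega|=\max_a|\omega_a|$. The letters $c,C$ denote positive nonrandom constants, and $H$ denotes a finite random constant. None depends on the date, and all may change from line to line.

I use two standard facts.

- *Ville's inequality.* A nonnegative supermartingale $W$ satisfies $\mathbb P(\sup_{m\ge m_0}W_m\ge w)\le \mathbb E W_{m_0}/w$.
- *Conditional Borel–Cantelli.* For adapted $\xi_k\in[0,1]$, the series $\sum\xi_k$ and $\sum\mathbb E[\xi_k\mid\mathcal F_{k-1}]$ almost surely converge or diverge together.

**Losses.** Let $\hat z_{a,n}$ maximize over $\bar Z_a$ the log-likelihood of the first $n$ entries of tape $a$. Let $R_{a,n}(z)\ge0$ be the shortfall of $z$ from this maximum. Put
$$S_{a,n}=\sum_{j\le n}\big(\phi_a(y_{a,j})-\nabla\psi_a(\omega_a^*)\big).$$
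Almost surely, for large $n$, the maximizer is interior and solves $\nabla\psi_a(\hat z_{a,n})-\nabla\psi_a(\omega^*_a)=S_{a,n}/n$. Since $cI\le\nabla^2\psi_a\le CI$ on $\bar Z_a$, for large $n$ and all $z$,
$$cn|z-\hat z_{a,n}|^2\le R_{a,n}(z)\le Cn|z-\hat z_{a,n}|^2,\qquad c\frac{|S_{a,n}|}{n}\le|\hat z_{a,n}-\omega_a^*|\le C\frac{|S_{a,n}|}{n}.\tag{3}$$
The law of the iterated logarithm gives $|S_{a,n}|^2\le Hn\,\mathrm{LL}(n)$. Hence, for all $n$ and $z$,
$$cn|z-\omega_a^*|^2-H\,\mathrm{LL}(n)\le R_{a,n}(z)\le Cn|z-\omega_a^*|^2+H\,\mathrm{LL}(n).\tag{4}$$

The *loss* of a theory at date $t$ is $R_t(\omega)=\sum_aR_{a,n_a(t)}(\omega_a)$. Differences in loss are log-likelihood ratios. Let $L_t$ be the smallest loss of an available theory.

After the switching step, $\ell_t(m_t)\ge(p/\alpha)\,\ell_t(\omega)$ for every available theory $\omega$. Bayes' rule therefore gives, for every $s$,
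$$\pi_t\{\omega:R_t(\omega)\ge L_t+s\}\le(\alpha/p)\,e^{-s}.\tag{5}$$

**Volumes.** Near any point of $X$, the map $g_a$ can be completed to a $C^1$ coordinate system. Finitely many such charts cover $X$, so for all $z$ and $r$,
$$\mu\{|\omega_a-z|\le r\}\le Cr^{d_a}.\tag{6}$$
For an interior theory $\omega^\circ$, a chart at a corresponding interior point gives
$$\mu\{|\omega-\omega^\circ|\le\eta,\ |\omega_a-z|\le r\}\ge c\,\eta^Dr^{d_a}\quad\text{if }\eta\le c,\ r\le c\eta,\ |z-\omega^\circ_a|\le c\eta.\tag{7}$$

**Change of measure.** Suppose $\omega_b=\omega^*_b$. Consider an event on which $b$ is played at all dates from $T$ on, and which is determined by the history and the new theories. It depends only on the new theories, tape $b$, and the first $T$ entries of the other tapes. The laws $\mathbb P^\omega$ and $\mathbb P$ are equivalent on these variables. So the event has positive probability under one law if and only if it does under the other.

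**Lemma 1.** *Almost surely $L_t=o(t)$. There is a nonrandom $\kappa$ such that, almost surely, whenever $a_t=a$ and $U_a(\omega_a^*)<U_{a'}(\omega^*_{a'})$,*
$$\min\{n_a(t),n_{a'}(t)\}\le\kappa L_t+H.$$

*Proof.* For every $\eta>0$, a theory within $\eta$ of $\omega^*$ eventually arrives. So (4) gives $\limsup L_t/t\le C\eta^2$.

Choose $\epsilon,\delta>0$ so that, for all such pairs $a,a'$, action $a'$ is strictly better than $a$ against any belief that gives probability at least $1-\delta$ to theories within $\epsilon$ of $\omega^*$ at both actions. By (4), every other theory has loss at least $c\epsilon^2\min\{n_a(t),n_{a'}(t)\}-H$. If this exceeds $L_t+\ln(\alpha/(p\delta))$, then (5) shows that $a$ is not played. ∎

**Lemma 2.** *Fix $b$ and a small $\eta>0$. Almost surely, for all large $n$, some new theory $\omega$ that has arrived by date $n$ satisfies*
$$|\omega-\omega^*|\le\eta\quad\text{and}\quad R_{b,n}(\omega_b)\le C_\eta\,(1+h_b(n)).$$

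*Proof.* Write $d=d_b$. Let $r_j=B(2^{-j}\ln j)^{1/d}$, with $B\ge1$. Cover the ball of radius $j2^{-j/d}$ around $\omega_b^*$ by at most $Cj^d$ balls of radius $r_j$ centered in it.

Say that a small ball is *hit* if it contains $\omega^i_b$ for some $i\le2^j$ with $|\omega^i-\omega^*|\le\eta$. By (7), for large $j$ a given ball is missed with probability at most $j^{-c\eta^DB^d}$. Choose $B$ so that this is at most $j^{-d-2}$. By Borel–Cantelli, all the balls are hit for all large $j$.

Given $n$, take the largest $j$ with $2^j\le\min\{N(n),\,n^{d/2}\mathrm{LL}(n)\}$. Then $j\to\infty$ with $n$. Since $j2^{-j/d}$ is eventually decreasing,
$$j2^{-j/d}\ge c\,(\ln n)\,n^{-1/2}\,\mathrm{LL}(n)^{-1/d}.$$
For large $n$ this exceeds $|\hat z_{b,n}-\omega_b^*|$. So one of the first $2^j\le N(n)$ theories is within $\eta$ of $\omega^*$ and has its $b$-component within $2r_j$ of $\hat z_{b,n}$. By (3), it has $R_{b,n}\le Cnr_j^2$. This is at most $C_\eta h_b(n)$ if the minimum defining $j$ is $N(n)$, and at most $C_\eta$ otherwise. ∎

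For a given action $b$, write $M_t=t-n_b(t)$ and $\bar h_b(n)=\max_{m\le n}h_b(m)$.

**Lemma 3.** *Almost surely on the event that $n_b(t)\ge t/2$ for all large $t$,*
$$M_t\le H\big(1+\bar h_b(n_b(t))\big)\quad\text{for all }t.$$

*Proof.* On this event $n_b(s)>\kappa L_s+H$ for all large $s$. Apply Lemma 1 to $b$ and another action $a$, at a large date $s$.

- If $a$ is worse than $b$, it is played only if $n_a(s)\le\kappa L_s+H$.
- If $a$ is better than $b$ and $a_s=b$, then $n_a(s)\le\kappa L_s+H$.

Hence, at every date $t$ with $a_t=b$,
$$M_t\le K\kappa\max_{s\le t}L_s+H.$$

To bound $L_s$, take the theory given by Lemma 2 for $n=n_b(s)\le s$, and apply (4) to the other actions. For $s\le t$ this yields
$$L_s\le C_\eta\big(1+\bar h_b(n_b(t))\big)+C\eta^2M_t+H,$$
where $C$ does not depend on $\eta$. Choosing $\eta$ with $K\kappa C\eta^2\le1/2$ proves the claim at dates with $a_t=b$. At any other date, pass to the next date at which $b$ is played. This leaves $n_b$ unchanged and does not reduce $M$. ∎

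Lemmas 1–3 use only that the truth is an interior theory and, in Lemma 3, that no other action has the same true payoff as $b$.

**Lemma 4.** *Let $n_k$, $\Delta_k$ and $w_k$ be nonrandom. Suppose $n_{k+1}\ge2n_k$ and $\Delta_k\ge1$ for large $k$, $\Delta_k=O(\ln\ln k)$, and $w_k\in[0,1]$. There are constants $c,C_0$, independent of these sequences, such that if $\sum w_ke^{-C_0\Delta_k}=\infty$, then almost surely*
$$\sum_kw_k\,\mathbf 1\{R_{b,n_k}(\omega_b^*)\ge c\Delta_k\}=\infty.$$

*Proof.* Condition on the first $n_{k-1}$ entries of tape $b$. The first coordinate of $S_{b,n_k}-S_{b,n_{k-1}}$ is a sum of at least $n_k/2$ centered i.i.d. terms. By the Berry–Esseen theorem, it exceeds $\sqrt{\Delta_kn_k}$ in either prescribed direction with probability at least
$$1-\Phi(C\sqrt{\Delta_k})-Cn_k^{-1/2},$$
where $\Phi$ is the standard normal distribution function. For large $k$ this is at least $e^{-C_0\Delta_k}$, because $n_k$ grows at least geometrically.

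Choosing the direction of the first coordinate of $S_{b,n_{k-1}}$ gives $|S_{b,n_k}|^2\ge\Delta_kn_k$ with at least that conditional probability. Now apply (3) and conditional Borel–Cantelli. ∎

**Lemma 5.** *Suppose ideas are scarce at $b$. Let $n_k$ be the first date with $N(n_k)\ge e^{k^2}$, and let $h_k=h_b(n_k)$. Let $\omega^\circ$ be an interior theory that is correct at $b$. There is $\delta>0$ with the following property. Suppose nonrandom sequences satisfy $s_k=o(h_k)$ and*
$$h_k/(\ln k)^4\le s_k\le\Delta_k\le\delta h_k\quad\text{for large }k.$$
*Then almost surely there are infinitely many $k$ for which:*

*(a) some new theory $\tilde\omega^k$ that has arrived by date $n_k$ satisfies $|\tilde\omega^k-\omega^\circ|^2\le s_k/h_k$ and $R_{b,n_k}(\tilde\omega^k_b)\le Cs_k$;*

*(b) every other new theory that has arrived by date $2n_k$ has $R_{b,n_k}\ge c\Delta_k$.*

*If $1\le\Delta_k=O(\ln\ln k)$, one may also require:*

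*(c) $R_{b,n_k}(\omega_b^*)\ge c\Delta_k$.*

*Proof.* Write $d=d_b$ and take $k$ large throughout. By (2), $N(2n_k)\le CN(n_k-1)\le Ce^{k^2}$. It follows that $n_{k+1}>2n_k$ and
$$(h_k/n_k)^{d/2}\asymp e^{-k^2}\ln k.$$
Since $h_k\to\infty$, also $n_k\ge e^{k^2/d}$.

Condition on the tapes. Put $\eta_k=\sqrt{s_k/h_k}\ge(\ln k)^{-2}$ and define
$$V_k=\{\omega:n_k|\omega_b-\hat z_{b,n_k}|^2\le\Delta_k\},$$
$$G_k=\{\omega:n_k|\omega_b-\hat z_{b,n_k}|^2\le s_k,\ |\omega-\omega^\circ|\le\eta_k\}\subseteq V_k.$$
Both $\sqrt{s_k/n_k}$ and $|\hat z_{b,n_k}-\omega_b^*|$ are $o(\eta_k)$, and $\eta_k\to0$. So (6) and (7) give
$$\mu(V_k)\le C\delta^{d/2}e^{-k^2}\ln k,\qquad \mu(G_k)\ge c\,(\ln k)^{-2(D+d)}e^{-k^2}.$$

Let *batch $k$* consist of the theories with indices in $(N(2n_{k-1}),N(2n_k)]$. At least $e^{k^2}/2$ of them have arrived by date $n_k$. Let $E_k$ be the event that one of these lies in $G_k$ and the rest of the batch lies outside $V_k$. Then
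$$\mathbb P(E_k\mid\text{tapes})\ge\tfrac12e^{k^2}\mu(G_k)\,(1-\mu(V_k))^{Ce^{k^2}}\ge c\,(\ln k)^{-2(D+d)}\,k^{-C\delta^{d/2}}.$$
For small $\delta$ this is at least $k^{-1/2}$. The batches are disjoint, so the $E_k$ are conditionally independent and occur infinitely often.

The conditional probability that a theory preceding batch $k$ lies in $V_k$ is at most $Ce^{(k-1)^2-k^2}\ln k$. This is summable, so it happens only finitely often. Now (3) gives (a) and (b).

For (c), apply Lemma 4 with $w_k=k^{-1/2}$. Its hypothesis holds because $e^{-C_0\Delta_k}\ge(\ln k)^{-C}$. Thus $\sum k^{-1/2}$ diverges along the set of $k$ satisfying (c). This set is determined by the tapes, so the preceding argument can be restricted to it. ∎

The last lemma and the proof of Theorem 1 need bounds with nonrandom constants. Say that the tapes *track $\omega^\circ$ with error $(\eta,H_0)$ up to $n$* if
$$\Big|\sum_{j\le m}\big(\phi_a(y_{a,j})-\nabla\psi_a(\omega^\circ_a)\big)\Big|\le\eta m+H_0\quad\text{for all }a\text{ and all }m\le n.$$
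Put $W=\sum_an_a(t)|\omega_a-\omega^\circ_a|^2$. Then for every theory $\omega$ and every $t\le n$, whatever the actions,
$$cW-C(\eta t+H_0)\le\ln\frac{\ell_t(\omega^\circ)}{\ell_t(\omega)}\le CW+C(\eta t+H_0).\tag{8}$$

**Lemma 6.** *Let $b$ be uniquely optimal under an interior theory $\omega'$. With positive $\mathbb P^{\omega'}$-probability, $n_b(t)\ge t/2$ for all large $t$.*

*Proof.* Choose $\epsilon,\delta>0$ so that $b$ is strictly better than each $a\ne b$ against any belief that gives probability at least $1-\delta$ to theories within $\epsilon$ of $\omega'$ at both $a$ and $b$. Fix $\eta\le\epsilon/2$, small relative to $\epsilon^2/K$.

By (6), there is an interior theory $\omega''$ within $\eta$ of $\omega'$ that differs from every theory in $\theta_0$ at every action. Let $r>0$ be the smallest of these differences. Fix $\eta_1\le\eta$, small relative to $r^2$.

Draw the first $T$ entries of each tape from $\omega''$ and the rest from $\omega'$. This law is equivalent to $\mathbb P^{\omega'}$. By the strong law of large numbers there is $H_0$, independent of $T$, such that with probability at least $1/2$ the tapes both

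- track $\omega''$ with error $(\eta_1,H_0)$ up to $T$, and
- track $\omega'$ with error $(C\eta,H_0)$ forever.

Independently, with positive probability all theories arriving by date $T$ lie within $\eta_1$ of $\omega''$. Work on the intersection of these events.

For $t_1\le t\le T$, (8) shows that each theory in $\theta_0$ trails $\omega^1$ in log-likelihood by at least $cr^2t-C(\eta_1t+H_0)$. By (5), there is $T_0$, independent of $T$, such that the agent uses a new model at all dates in $[T_0,T]$. Its theories are within $\epsilon$ of $\omega'$, so she plays $b$. Take $T\ge4KT_0$.

For $t\ge T$, consider a theory that is more than $\epsilon$ from $\omega'$ at an action played at least $t/(4K)$ times. By (8) it trails $\omega^1$ by at least $c\epsilon^2t/(4K)-C(\eta t+H_0)$. If $T$ is large, (5) gives all such theories a total probability of at most $\delta$.

So whenever $n_b(t)\ge t/2$, no action $a\ne b$ with $n_a(t)\ge t/(4K)$ is played. By induction, for all $t\ge T$ we have $n_a(t)\le t/(4K)+1$ for every $a\ne b$, and hence $n_b(t)\ge t/2$. ∎

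## B Proofs of Main Results

### B.1 Proof of Proposition 1

Among the actions with positive upper frequency, let $b$ have the highest true payoff, and put $\beta=\limsup n_b(t)/t>0$. With $\kappa$ and $H$ from Lemma 1, define
$$f(t)=\kappa\max_{s\le t}L_s+H+1,\qquad \zeta(t)=Kf(t)+\sum_{a\text{ better than }b}n_a(t).$$
Both are $o(t)$. Choose $T$ with $n_b(T)\ge\beta T/2$ and with $\zeta(t)+f(t)<\beta t/2$ for all $t\ge T$.

Suppose $n_b(s)>f(s)$ for $T\le s<t$. By Lemma 1, a worse action $a$ is played at such a date only if $n_a(s)\le f(s)-1$. So $n_a(t)\le n_a(T)+f(t)$, and
$$n_b(t)\ge t-(1-\beta/2)T-\zeta(t)\ge\beta t/2-\zeta(t)>f(t).$$
By induction this holds for all $t\ge T$. The first inequality then gives $n_b(t)/t\to1$.

By (4), (5) and $L_t=o(t)$, the belief $\pi_t$ concentrates on theories whose $b$-components are close to $\omega_b^*$. The set $g(X)\cup\theta_0$ is compact. Any weak limit point of $\pi_t$ along the dates with $a_t=b$ is the required belief. ∎

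### B.2 Proof of Theorem 1

**Necessity.** Consider a path on which $m_t=\theta$ eventually and $b$ is the long-run action. By (4), a theory that is incorrect at $b$ has a loss that grows linearly, while $L_t=o(t)$. By (5), $\theta$ contains a theory that is correct at $b$, and $\pi_t$ concentrates on such theories. By (6), almost surely no new theory is correct at any action. Hence $\theta=\theta_0$.

If $\theta_0$ is nondegenerate, it contains exactly one such theory, $\omega^0$. The unique optimal action under $\omega^0$ is eventually played in every period, so it is $b$. Thus $b$ is an SCE.

The other actions are played finitely often, so they contribute a uniformly bounded amount to all losses. Applying (5) to $\omega^0$ gives, for all large $n$ and every new theory $\omega$ that has arrived by date $n$,
$$R_{b,n}(\omega_b^*)\le R_{b,n}(\omega_b)+H.\tag{9}$$

Suppose the series (1) diverges, and write $d=d_b$. Put
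$$w_k=\min\big\{1,\ (N(2^k)-N(2^{k-1}))\,2^{-kd/2}\big\}.$$
Then $\sum w_k=\infty$.

Condition on the tapes. Let $F_k$ be the event that some theory arriving in $(2^{k-1},2^k]$ has its $b$-component within $2^{-k/2}$ of $\hat z_{b,2^k}$. These events are independent, and by (7) they have probability at least $cw_k$ for large $k$. On $F_k$, (3) shows that this theory has $R_{b,2^k}\le C$.

By Lemma 4, for every integer $\Delta$ the sum of $w_k$ diverges along the $k$ with $R_{b,2^k}(\omega_b^*)\ge c\Delta$. So $F_k$ occurs for infinitely many such $k$. Since $\Delta$ is arbitrary, (9) fails almost surely.

**Sufficiency.** Let $\omega^0\in\theta_0$ support an SCE $b$ that satisfies (1), and work under $\mathbb P^{\omega^0}$. Choose $\epsilon<p/\alpha$ so small that $m_t=\theta_0$ and $a_t=b$ whenever
$$\ell_t(\omega)<\epsilon\,\ell_t(\omega^0)\quad\text{for every available }\omega\ne\omega^0.\tag{10}$$

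Call a theory *remote* if it is at least $r$ from $\omega^0$ at every action. For small $r$, the other theories in $\theta_0$ are remote, and by (6) a new theory is remote with positive probability.

Choose $\eta$ small relative to $r^2$. Choose $H_0$ so that, with probability at least $3/4$, the tapes track $\omega^0$ with error $(\eta,H_0)$ forever. On this event (8) provides nonrandom $T_0\ge1$ and $B$ with two properties.

- Every remote theory satisfies the inequality in (10) at all $t\ge T_0$.
- If the actions other than $b$ have been played at most $T_0$ times in total, they contribute a factor of at most $B$ to any ratio $\ell_t(\omega)/\ell_t(\omega^0)$.

Let $\Gamma_m(z)$ be the likelihood ratio of $z$ to $\omega^0_b$ on the first $m$ entries of tape $b$. Each factor of $\sqrt{\Gamma_m(z)}$ has mean
$$\exp\Big\{\psi_b\Big(\frac{z+\omega_b^0}2\Big)-\frac{\psi_b(z)+\psi_b(\omega_b^0)}2\Big\}\le e^{-c|z-\omega^0_b|^2}.$$
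So $\sqrt{\Gamma_m(z)}$ is a supermartingale. Ville's inequality and (6) give
$$\mathbb P^{\omega^0}\Big(\sup_{m\ge t_i/2}\Gamma_m(\omega_b^i)\ge\epsilon/B\Big)\le\sqrt{B/\epsilon}\int e^{-ct_i|\omega_b-\omega_b^0|^2}\,\mu(d\omega)\le C\,t_i^{-d_b/2}.$$
By (1), there is $T\ge2T_0$ such that these probabilities sum to less than $1/4$ over all $i$ with $t_i>T$.

With probability at least $1/2$, the tapes track $\omega^0$ and none of these exceptional events occurs. Independently, with positive probability all theories arriving by date $T$ are remote.

On the intersection, (10) holds for all $t\ge T_0$, by induction. Remote theories satisfy it directly. For an available theory with $t_i>T$, the induction hypothesis gives $M_t\le T_0$ and $n_b(t)\ge t-T_0\ge t_i/2$. Its likelihood ratio is therefore below $B\cdot\epsilon/B=\epsilon$.

Thus, with positive $\mathbb P^{\omega^0}$-probability, $m_t=\theta_0$ and $a_t=b$ for all $t\ge T_0$. The change of measure transfers this to $\mathbb P$. ∎

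### B.3 Proof of Theorem 2

**Part (i).** Apply Lemma 5 with $\omega^\circ=\omega^*$ and
$$\Delta_k=\max\Big\{\ln h_k,\ \frac{h_k}{(\ln k)^3}\Big\},\qquad s_k=\max\Big\{\sqrt{\ln h_k},\ \frac{h_k}{(\ln k)^4}\Big\}.$$
These satisfy $\Delta_k\to\infty$, $\Delta_k=o(h_k)$, $s_k=o(\Delta_k)$ and $\mathrm{LL}(h_k)=o(s_k)$.

Consider a path on which $b$ is the long-run action, and let $k\to\infty$ along the indices given by the lemma. Let $\tau_k$ be the date with $a_{\tau_k}=b$ and $n_b(\tau_k)=n_k$. For large $k$ we have $n_k\le\tau_k\le2n_k$. Lemma 3 and (2) give $M_{\tau_k}\le Hh_k$.

The theory $\tilde\omega^k$ is available at $\tau_k$. By Lemma 5(a) and (4),
$$L_{\tau_k}\le R_{\tau_k}(\tilde\omega^k)\le Cs_k+C\frac{s_k}{h_k}M_{\tau_k}+H\,\mathrm{LL}(M_{\tau_k})=O(s_k)=o(\Delta_k).$$
By Lemma 5(b), every other available new theory has loss at least $c\Delta_k$. By (4), each theory in $\theta_0$ that is incorrect at $b$ has loss of order $n_k$, which is larger still. So (5) shows that $\pi_{\tau_k}$ concentrates on $\tilde\omega^k$ and on the theories in $\theta_0$ that are correct at $b$.

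Suppose $m_{\tau_k}$ is a new model for infinitely many of these $k$. Along them, $\pi_{\tau_k}(\tilde\omega^k)\to1$ and $\tilde\omega^k\to\omega^*$. Then $a^*$ is eventually strictly better than $b$ against $\pi_{\tau_k}$, contradicting $a_{\tau_k}=b$.

Hence $m_{\tau_k}=\theta_0$ for all large such $k$. Any limit point of $\pi_{\tau_k}$ makes $b$ an SCE under $\theta_0$. This proves (i).

**Part (ii).** The lower bound on $N$ gives
$$h_k\le C\,\mathrm{LL}(N(n_k))^{2/d_b}\le C(\ln k)^2.$$
So $\Delta_k=\ln h_k=O(\ln\ln k)$ for large $k$, and we may also require property (c) of Lemma 5. Then the theories in $\theta_0$ that are correct at $b$ have loss at least $c\Delta_k$ as well. By (5), $m_{\tau_k}\ne\theta_0$ for large $k$. This contradicts the conclusion reached in part (i).

**Part (iii).** Let $\omega'$ be an interior theory that is correct at $b$ and makes $b$ uniquely optimal. By Lemma 6, with positive $\mathbb P^{\omega'}$-probability, $n_b(t)\ge t/2$ for all large $t$.

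Apply Lemma 3 with $\omega'$ as the truth. Since $h_b$ is bounded, $M_t$ is almost surely bounded on this event. Hence for some $T$,
$$\mathbb P^{\omega'}(a_t=b\text{ for all }t\ge T)>0.$$
The change of measure transfers this to $\mathbb P$. ∎

### B.4 Proof of Corollary 1

If $\gamma>d_b/2$, ideas are abundant at $b$ and Theorem 2(iii) applies. If $\gamma=d_b/2$, Theorem 2(ii) applies. If $\gamma<d_b/2$, ideas are scarce at $b$, and (1) holds because $t_i\asymp i^{1/\gamma}$. Theorem 1 then covers the case in which $b$ is an SCE under $\theta_0$, and Theorem 2(i) covers the other. ∎

### B.5 Proof of Theorem 3

Put $b=a^*$. The upper bound follows from Lemma 3 and (2).

For the lower bound, let $\omega^\circ$ be an interior theory that is correct at $a^*$ and under which $a^*$ is not optimal. Apply Lemma 5 with $\Delta_k=\delta h_k$ and $s_k=h_k/\ln k$, and define $\tau_k$ as in B.3.

Suppose $M_t=o(h_b(t))$ on a path where $a^*$ is the long-run action. Since $\tau_k\le2n_k$ and $\mathrm{LL}(x)/x$ is decreasing, $h_b(\tau_k)\le2h_k$. So $M_{\tau_k}=o(h_k)$, and (4) gives
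$$R_{\tau_k}(\tilde\omega^k)\le Cs_k+CM_{\tau_k}+H\,\mathrm{LL}(M_{\tau_k})=o(h_k).$$
Every other available new theory has loss at least $c\delta h_k$. Every theory in $\theta_0$ has loss of order $n_k$. By (5), $\pi_{\tau_k}(\tilde\omega^k)\to1$. Since $\tilde\omega^k\to\omega^\circ$, action $a^*$ is not optimal against $\pi_{\tau_k}$ for large $k$. This contradicts $a_{\tau_k}=a^*$. ∎
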